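\documentclass[11pt,a4paper]{amsart}
\usepackage[text={143mm,237mm},centering]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\gr{\mathrm{gr}}
\def\Bl{B\ell}
\def\rhot{\rho^{(2)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

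\begin{document}

\title[Uniqueness of primary decomposition]{Uniqueness of primary decomposition and minimal Alexander modules in the bipolar filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniqueness part of Cha's primary decomposition problem for the bipolar filtration $\{\cT_n\}$ of topologically slice knots. We prove that a $0$-bipolar knot is $1$-bipolar if and only if the Alexander polynomials of the knots equivalent to it modulo $1$-bipolar knots generate the unit ideal of $\Z[t^{\pm1}]$. Consequently the entire primary parts of $\cT_0/\cT_1$ at pairwise comaximal polynomials form a direct sum. With no condition on polynomials, the right primary decomposition map is injective on a geometrically defined subgroup of infinite rank. At every level of the filtration, we also construct topologically slice knots whose Alexander modules are minimal in their classes. The main tool is the $d$-invariant inequality, applied to long pieces of infinite cyclic covers.
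\end{abstract}

\maketitle

\section{Introduction and main results}

Levine's algebraic concordance group over $\Q$ is a direct sum of parts indexed by irreducible polynomials~\cite{Levine}. Cha~\cite{Cha} asked whether the smooth concordance group $\cT$ of topologically slice knots, modulo the subgroup $\Delta$ of knots with trivial Alexander polynomial, decomposes in the same way. He asked the same for the graded groups $\gr_n=\cT_n/\cT_{n+1}$ of the bipolar filtration of Cochran, Harvey and Horn~\cite{CHH}. His main theorem gives affirmative answers on a subgroup generated by specially constructed knots.

The problem has an existence part and a uniqueness part. Livingston~\cite{Livingston} showed that a strong form of existence fails. Uniqueness predicts that if a connected sum of knots with coprime Alexander polynomials is trivial, then so is each summand, modulo~$\Delta$. The evidence for it consists of splitting theorems for particular obstructions, due to S.-G.~Kim, T.~Kim and M.~H.~Kim~\cite{SGKim,KimKim,KKK,KKK2}. These show that certain invariants of the summands vanish. They do not produce the 4-manifolds that the summands should bound.

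In this paper we produce such 4-manifolds for the group $\gr_0$. This gives uniqueness statements about arbitrary elements of its primary parts. We also strengthen Cha's independence theorem at every level, so that it detects multiplicities of factors.

\subsection{Uniqueness for entire primary parts}

Let $\Lambda=\Z[t^{\pm1}]$, with the involution $f^*(t)=f(t^{-1})$. Throughout, $\lambda$ and $\mu$ denote irreducible factors of Alexander polynomials, normalized to lie in $\Lambda$ and to take the value $1$ at $t=1$. Write $K\equiv_n L$ if $K\#-L$ is $n$-bipolar. (The definition is recalled in Section~\ref{section:fillings}.) Let $\gr_{n,\lambda}$, $\gr_n^\lambda$ and $\gr_n(\Delta)$ be the subgroups of $\gr_n$ represented by knots whose Alexander polynomial is, respectively, a power of $\lambda\lambda^*$, coprime to $\lambda$, and trivial. Cha's maps are
\[
 \bigoplus_{[\lambda]}\gr_{n,\lambda}/\gr_n(\Delta)\xrightarrow{\ \Phi_L^n\ }\gr_n/\gr_n(\Delta)\xrightarrow{\ \Phi_R^n\ }\bigoplus_{[\lambda]}\gr_n/\gr_n^\lambda,
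\]
where $\lambda$ is identified with $\lambda^*$ and with its associates. Uniqueness is the injectivity of these maps.

For a knot $K$, let $I(K)\subset\Lambda$ be the ideal generated by the Alexander polynomials of all knots $L$ with $L\equiv_1K$. Call $K$ \emph{cyclically bipolar} if it has a $0$-positon and a $0$-negaton with infinite cyclic fundamental groups. For instance, this holds if $K$ can be unknotted by changing only positive crossings, and also by changing only negative crossings.

\begin{theoremalpha}\label{theorem:local-global}
Let $K$ be a $0$-bipolar knot.
\begin{enumerate}
\item $K$ is $1$-bipolar if and only if $I(K)=\Lambda$.
\item If $K$ is cyclically bipolar, then $K$ is $1$-bipolar if and only if the elements of $I(K)$ have no common irreducible factor.
\end{enumerate}
\end{theoremalpha}

Let $\cU\subset\gr_0$ be the subgroup of classes of cyclically bipolar topologically slice knots. Say that $\lambda$ and $\mu$ are \emph{comaximal} if $\lambda\lambda^*$ and $\mu\mu^*$ generate the unit ideal of~$\Lambda$.

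\begin{theoremalpha}\label{theorem:uniqueness}
The group $\gr_0(\Delta)$ is zero, and the following hold.
\begin{enumerate}
\item For every set $\cF$ of pairwise comaximal irreducibles, the map
\[
 \Phi_L^0\colon\bigoplus_{\lambda\in\cF}\gr_{0,\lambda}\longrightarrow\gr_0
\]
is injective.
\item The map $\Phi_R^0$ is injective on $\cU$. In particular $\cU\cap\gr_{0,\lambda}\cap\gr_0^\lambda=0$ for every~$\lambda$.
\end{enumerate}
\end{theoremalpha}

\begin{proof}[Proof that Theorem~\ref{theorem:local-global} implies Theorem~\ref{theorem:uniqueness}]
If $\Delta_K=1$, then $I(K)=\Lambda$, so $\gr_0(\Delta)=0$. Suppose that $[K_i]\in\gr_{0,\lambda_i}$ have sum zero, where the $\lambda_i\in\cF$ are distinct and $\Delta_{K_i}$ is a power of $\lambda_i\lambda_i^*$. Then $I(K_i)$ contains $\Delta_{K_i}$ and $\prod_{j\ne i}\Delta_{K_j}$. These generate $\Lambda$, so $[K_i]=0$. If $\Phi_R^0[K]=0$, then no irreducible divides all elements of $I(K)$. This gives~(2).
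\end{proof}

The groups in Theorem~\ref{theorem:uniqueness} are large. Each $\gr_{0,\lambda}$ has infinite rank by Theorem~\ref{theorem:exponent} below, and so does $\cU$ by Example~\ref{example:U}. Every $\lambda$ belongs to an infinite set $\cF$ as in~(1). Indeed, if $g$ is the product of $\mu\mu^*$ over the members already chosen, then any irreducible factor of $1+(1-t)g$ can be added. Another example of $\cF$ is the set of Alexander polynomials of the torus knots $T_{p,q}$ with $p<q$ prime.

For $\cT/\Delta$ itself, (1) says that in any relation among $0$-bipolar primary knots with pairwise comaximal polynomials, every term lies in~$\cT_1$. Comaximality is also the condition that governs the integral algebraic concordance group, in work of Stoltzfus~\cite{Stoltzfus}.

\subsection{Minimal Alexander modules at every level}

For $n\ge2$ and $\lambda=(m+1)t-m$, Cha found infinitely many elements of $\gr_{n,\lambda}$ that are independent in $\gr_n/\gr_n^\lambda$~\cite[Theorem~D]{Cha}. His other main theorems follow formally from this. Kim, Kim and Kim~\cite{KKK} treated $n=1$ for odd~$m$. A topological analogue for arbitrary algebraically slice Seifert forms with nontrivial polynomial is due to T.~Kim~\cite{TKim}. These results say that some factor of the Alexander polynomial cannot be removed. We show that the whole rational Alexander module $A_\Q(K)$ can be made to persist.

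\begin{theoremalpha}\label{theorem:minimal}
Let $n\ge0$, and let $f\in\Lambda$ satisfy $f(1)=1$. If $n=0$, assume $f=f^*$. Then there is a topologically slice $n$-bipolar knot $K$, with Alexander module $\Lambda/(f)\oplus\Lambda/(f^*)$ if $n\ge1$ and $\Lambda/(f^2)$ if $n=0$, which has the following property. Whenever $aK\equiv_{n+1}L$ for a knot $L$ and an integer $a$, the module $A_\Q(K)^{\oplus|a|}$ is a subquotient of $A_\Q(L)$. In particular, $\Delta_K^{|a|}$ divides~$\Delta_L$.
\end{theoremalpha}

The conclusion applies, for instance, to every knot $L$ smoothly concordant to~$aK$. Let $\gr_n^{\lambda,e}$ be the subgroup represented by knots $L$ such that $\lambda^e$ annihilates the $\lambda$-primary part of $A_\Q(L)$. These subgroups increase with $e$, starting from $\gr_n^{\lambda,0}=\gr_n^\lambda$.

\begin{theoremalpha}\label{theorem:exponent}
For every $\lambda$ and every $n\ge1$, each quotient $\gr_n^{\lambda,e}/\gr_n^{\lambda,e-1}$ \textup{($e\ge1$)} has an element of infinite order represented by a knot whose Alexander polynomial is a power of $\lambda\lambda^*$. For $n=0$ this holds for infinitely many~$e$. In particular, the image of $\gr_{n,\lambda}$ in $\gr_n/\gr_n^\lambda$ has infinite rank.
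\end{theoremalpha}

\begin{proof}[Proof that Theorem~\ref{theorem:minimal} implies Theorem~\ref{theorem:exponent}]
Take $f=\lambda^e$ if $n\ge1$, and let $f$ run over the powers of $\lambda\lambda^*$ if $n=0$. The $\lambda$-exponent of a subquotient is at most that of the ambient module.
\end{proof}

We do not settle uniqueness in full. We do not prove injectivity for $\cT/\Delta$ or for $\gr_n$ with $n\ge1$. For $n=0$, the case left open is that of a knot, not cyclically bipolar, for which $I(K)$ is a proper ideal of finite index. See Remark~\ref{remark:gap}.

\subsubsection*{Ingredients of the proof}
The smooth input is the inequality of Behrens and Golla~\cite{BG}, together with the lattice theorems of Elkies~\cite{Elkies} and of Owens and Strle~\cite{OS}. We apply it to compact pieces of an infinite cyclic cover, whose boundary stays fixed as the pieces grow. Gauge theory on periodic manifolds goes back to Taubes~\cite{Taubes}. Friedl, Hambleton, Melvin and Teichner~\cite{FHMT} applied Donaldson's theorem to cyclic covers of a definite manifold with fundamental group~$\Z$. The smooth definite case with that group is also treated by Kawauchi~\cite{Kawauchi}. We need to allow any group with abelianization $\Z$, for which equivariant intersection forms need not be unimodular a priori.

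For $n\ge1$, the proof of Theorem~\ref{theorem:minimal} follows the plan of~\cite{CHH,ChaKim,Cha}: one half of the Alexander module is handled by $L^2$-signatures, and the other by a smooth obstruction. The $L^2$ part adapts~\cite{COT,CHL} and~\cite[Section~3]{Cha}.

Sections~\ref{section:fillings} and~\ref{section:d} contain the tools. Theorem~\ref{theorem:local-global} is proved in Section~\ref{section:proof-A}, and Theorem~\ref{theorem:minimal} in Sections~\ref{section:construction} and~\ref{section:L2}.

\section{Negatons and their gluing}\label{section:fillings}

Manifolds are smooth and oriented. Let $M(K)$ be the zero surgery on~$K$. For a space $X$ with $H_1(X)=\Z$, put $A(X)=H_1(X;\Lambda)$ and $A_\Q(X)=A(X)\otimes\Q$. We write $A(K)$ for $A(M(K))$.

\begin{definition}
An \emph{$n$-negative filling} of knots $K_1,\dots,K_r$ is a compact connected 4-manifold $V$ with $\partial V=\bigsqcup M(K_i)$ satisfying the following.
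\begin{enumerate}
\item $H_1(V)=\Z$. All meridians represent the same generator $t$, and each of them normally generates $\pi_1(V)$.
\item $H_2(V)/\operatorname{Im}H_2(\partial V)$ has a basis of disjoint embedded connected surfaces $S_j$ of self-intersection $-1$, such that $\pi_1(S_j)$ maps into the derived subgroup $\pi_1(V)^{(n)}$.
\end{enumerate}
\end{definition}

For $r=1$ this is an \emph{$n$-negaton}, and the knot is called \emph{$n$-negative}. Replacing $-1$ by $+1$ defines \emph{$n$-positons} and \emph{$n$-positive} knots. A knot that is both is \emph{$n$-bipolar}, and $\cT_n$ is the subgroup of $n$-bipolar classes in $\cT$~\cite[Definitions~2.4 and~5.1]{CHH}. We allow $r=0$. In that case $V$ is closed, $H_1(V)=\Z$ and $b^+(V)=0$.

Gluing two $n$-negative fillings along one boundary component gives an $n$-negative filling. This follows from the Mayer--Vietoris sequence, since the generators of the groups $H_2(M(K_i))$ add up to zero in $H_2(V)$. The Alexander module of the union is the pushout of those of the pieces. The standard cobordism associated with a connected sum is a filling of $-(\#K_i),K_1,\dots,K_r$ with no surfaces (see~\cite[Section~2.3]{ChaKim}). Hence an $n$-negaton for $\#K_i$ gives an $n$-negative filling of $K_1,\dots,K_r$.

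Let $R(\eta,J)$ be the satellite of a knot $R$ with unknotted axis $\eta$ and companion~$J$. Given 4-manifolds $W_R$ and $W_J$ bounded by $M(R)$ and $M(J)$, glue a neighborhood of $\eta$ to the surgery solid torus of $M(J)$. The result $W_R\cup_\eta W_J$ is bounded by $M(R(\eta,J))$. If $\eta$ has linking number zero with $R$, $W_R$ is an $n$-negaton and $W_J$ is an $(n-1)$-negaton, then the result is an $n$-negaton~\cite[Proposition~3.3]{CHH}. The same holds for positons. If moreover $\pi_1(W_J)=\Z$, the fundamental group of $W_R$ is unchanged. So is the map from $A(R(\eta,J))=A(R)$ to $A(W_R)$.

For a poly-torsion-free-abelian (PTFA) group $G$, let $\cK$ be the skew field of fractions of $\Q G$. The next lemma adapts~\cite[Theorems~4.2 and~4.4]{COT}.

\begin{lemma}\label{lemma:filling}
Let $V$ be a $0$-negative filling with $s$ surfaces. Let $\phi\colon\pi_1(V)\to G$ be a nontrivial homomorphism to a PTFA group. Then $H_2(V;\cK)$ has dimension~$s$. If $\phi$ kills each $\pi_1(S_j)$, then the following hold.
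\begin{enumerate}
\item The Cheeger--Gromov invariants satisfy $\sum_i\rhot(M(K_i),\phi)=0$.
\item If $x,y\in H_1(\partial V;\Q G)$ vanish in $H_1(V;\Q G)$, then their Blanchfield pairing $\Bl(x,y)\in\cK/\Q G$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite connected complex with $b_1=1$ and a nontrivial PTFA coefficient system, $H_0$ and $H_1$ vanish over $\cK$~\cite[Propositions~2.9 and~2.11]{COT}. By duality, $\partial V$ is $\cK$-acyclic and $H_*(V;\cK)$ is concentrated in degree two. Also $\chi(V)=s$: if $r\ge1$, then $b_3(V)=r-1$ and $b_2(V)=s+r-1$, and the closed case is immediate. This gives the dimension.

If the $S_j$ lift, their lifts $\tilde S_j$ have intersection matrix $-I$, so they form a basis over~$\cK$. Thus the $L^2$-signature and the ordinary signature are both $-s$. Their difference is the sum in~(1).

For (2), write $x=\partial a$ and $y=\partial b$ for chains over $\Q G$ in $V$. Write also $x=\partial a'$ and $y=\partial b'$ for chains over $\cK$ in $\partial V$. The intersection number of the cycles $a-a'$ and $b-b'$ differs from $a\cdot b\in\Q G$ by $\pm a'\cdot y$, and $a'\cdot y$ represents $\Bl(x,y)$. The coordinates of $a-a'$ in the basis $\{\tilde S_j\}$ are the numbers $-a\cdot\tilde S_j\in\Q G$, and likewise for $b-b'$. So the intersection number lies in $\Q G$.
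\end{proof}

\begin{lemma}\label{lemma:tubing}
Let $W$ be a $0$-negaton with $b_2(W)=s$. If there are classes $e_1,\dots,e_s\in H_2(W;\Lambda)$ with equivariant intersection matrix $-I$, then $W$ is a $1$-negaton.
\end{lemma}

\begin{proof}
Represent $e_i$ by an embedded connected surface $\Sigma_i$ in the infinite cyclic cover, so that the projections to $W$ are in general position. The double points in $W$ correspond to the points of $\Sigma_i\cap t^k\Sigma_j$, where either $i<j$, or $i=j$ and $k>0$. Each of these intersections has algebraic count zero.

Choose two points of opposite signs in one of them. Join them by an arc in $t^k\Sigma_j$ whose interior projects away from the double points, and tube $\Sigma_i$ along this arc. This preserves $e_i$ and removes two double points. Repeating, we obtain disjoint embedded surfaces in $W$ that lift to the cover. So their fundamental groups map into $\pi_1(W)^{(1)}$. They have intersection matrix $-I$, and hence form a basis of $H_2(W)\cong\Z^s$.
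\end{proof}

\section{$d$-invariants and infinite cyclic covers}\label{section:d}

In this section $X$ is a closed connected 4-manifold with $H_1(X)=\Z$ and $b^+(X)=0$. Its infinite cyclic cover is~$\tilde X$. A quotient module $F$ of $A(X)$ determines an epimorphism $\pi_1(X)\to F\rtimes\Z$ and a cover~$X_F$. If $F$ is finite, then $X_F$ is an infinite cyclic cover of the closed manifold $X_F/\langle t\rangle$. For $F=0$ we have $X_F=\tilde X$.

\subsection{A bound for long pieces}

\begin{lemma}\label{lemma:semidefinite}
If the order of $F$ is a power of a prime $p$, then the intersection form of $X_F$ is negative semidefinite.
\end{lemma}

\begin{proof}
The $\F_p[t^{\pm1}]$-module $H_1(\tilde X;\F_p)$ is finitely generated, and $t-1$ acts surjectively on it. So it is finite. The $F$-module $\F_p[F]$ has a filtration whose quotients are trivial modules. Hence $H_1(X_F;\F_p)$ has finite dimension $h$, as in~\cite{CG}. By the Wang sequence, the closed manifold $X_k=X_F/\langle t^k\rangle$ has $b_1(X_k)\le h+1$ for all $k\ge1$.

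For closed connected 4-manifolds, $\chi+\sign=2(1-b_1+b^+)$. This vanishes for $X$, and therefore for its finite cover $X_k$. Thus $b^+(X_k)\le h$. If $X_F$ contained a surface of positive square, then $h+1$ translates of it would embed disjointly in $X_k$ for large~$k$. This is a contradiction.
\end{proof}

Choose a connected hypersurface $Y$ in $X_F/\langle t\rangle$ dual to the infinite cyclic cover. Cutting along its lifts divides $X_F$ into fundamental domains. The union $Q_k$ of $k$ consecutive domains is connected and has boundary $Y\sqcup-Y$.

For a negative semidefinite 4-manifold $Q$, let $\cL(Q)$ be $H_2(Q)$ modulo the radical, with the sign of the form reversed. This is a positive definite lattice. A homomorphism $\xi\colon\cL(Q)\to\Z$ is \emph{characteristic} if $\xi(x)\equiv x\cdot x\bmod2$ for all~$x$. When $Q$ is compact, $\xi^2$ denotes its square in the dual lattice.

Let $T$ be the knot $5_2$, with the handedness for which its signature is $-2$. Let $\Sigma$ be its $(+1)$-surgery. Since $T$ is alternating, $d(\Sigma)=-2$ by~\cite[Corollary~1.5]{OSz}.

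\begin{lemma}\label{lemma:bound}
There is a constant $c(Y)$ with the following property. Let $Q$ be compact, connected and negative semidefinite, and suppose that $\partial Q$ is the disjoint union of $Y$, $-Y$ and $j\ge0$ copies of~$\Sigma$. Then every characteristic $\xi$ satisfies
\[
 \rank\cL(Q)-\xi^2\le c(Y)-8j.
\]
\end{lemma}

\begin{proof}
Drill out arcs to make the boundary connected. This does not change $\cL(Q)$. Since $H^2(Q)\to\Hom(H_2(Q),\Z)$ is onto, there is a spin$^c$ structure $\mathfrak s$ whose Chern class evaluates as~$\xi$. This class vanishes on $H_2(\partial Q)$, so its restriction to $\partial Q$ is torsion. Also $c_1(\mathfrak s)^2=-\xi^2$.

Behrens and Golla~\cite[Theorem~1.1]{BG} prove that in this situation
\[
 c_1(\mathfrak s)^2+b^-(Q)\le4\underline d(\partial Q,\mathfrak s|_{\partial Q})+2b_1(\partial Q).
\]
Their invariant $\underline d$ is additive under connected sum and equals $d$ for homology spheres~\cite[Section~3]{BG}. Since $Y\#-Y$ has finitely many torsion spin$^c$ structures, the lemma follows.
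\end{proof}

\subsection{The equivariant intersection form}

\begin{theorem}\label{theorem:standard}
The $\Lambda$-module $H_2(X;\Lambda)$ modulo torsion is free, and it has a basis with equivariant intersection matrix~$-I$.
\end{theorem}

\begin{proof}
Let $s=b_2(X)$, which is the rank of $H_2(X;\Lambda)$ by the Euler characteristic argument of Lemma~\ref{lemma:filling}. Put $\cL=\cL(\tilde X)$. The intersection form over $\Q(t)$ is nonsingular, so $\cL$ is $H_2(X;\Lambda)$ modulo torsion. We write $x\cdot y$ for the integer-valued form, which is the constant term of the equivariant one.

Let $\cL'=\Hom_\Lambda(\cL,\Lambda)$. Since $\Lambda$ has global dimension two, $\cL'$ is projective, and so it is free~\cite{Swan}. By duality and the universal coefficient spectral sequence, the adjoint $\cL\hookrightarrow\cL'$ has cokernel contained in $\Ext^2_\Lambda(A(X),\Lambda)$, which is finite. The functors $\Hom(-,\Lambda)$ and $\Ext^1(-,\Lambda)$ vanish on finite modules. It follows that the form extends to a unimodular hermitian form on $\cL'\cong\Lambda^s$.

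Let $G(t)$ be a matrix of this form. For $x\in\Lambda^s$, the number $x\cdot x\ge0$ is the mean of the hermitian form $G(\omega)$, evaluated on $x(\omega)$, over the unit circle. Hence each $G(\omega)$ is positive semidefinite. It is also invertible. So there is $\epsilon>0$ with $G(\omega)\ge\epsilon I$ whenever $|\omega|=1$. In particular $\cL'_N=\cL'/(t^N-1)\cL'$, with the form $\sum_jx\cdot t^{jN}y$, is a positive definite unimodular lattice of rank~$sN$.

\begin{assertion}\label{assertion:density}
Let $\xi\colon\cL'_N\to\Q$ be a homomorphism whose pullback to $\cL$ is integer-valued and characteristic. Then its square on $\cL'_N$ satisfies $\xi^2\ge sN$.
\end{assertion}

To see this, let $k$ be a multiple of~$N$. The translates of $Q_{k-1}$ by powers of $t^k$ are disjoint. So $\cL(Q_{k-1})$ embeds isometrically in $\cL'_k$. The pullback of $\xi$ to $\cL'_k$ has square $(k/N)\xi^2$, and restriction to a sublattice does not increase the square. By translating $s$ surfaces that are independent over $\Lambda$, we see that $\rank\cL(Q_{k-1})\ge sk-c'$ for a constant~$c'$. Lemma~\ref{lemma:bound} gives
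\[
 sk-c'-(k/N)\xi^2\le c(Y).
\]
Letting $k\to\infty$ proves the assertion.

Next we show that $\cL'$ has an orthonormal basis. A characteristic vector of $\cL'_N$ satisfies the hypothesis of the assertion, because $\sum_jx\cdot t^{jN}x\equiv x\cdot x\bmod 2$. Elkies~\cite{Elkies} proved that a positive definite unimodular lattice is diagonal if no characteristic vector has square less than the rank. So $\cL'_N$ is spanned by vectors of square one.

Since $G\ge\epsilon I$, such a vector has at most $1/\epsilon$ nonzero coordinates. For large $N$, its support in $\Z/N$ therefore has a gap longer than the degree of~$G$. Cutting at this gap lifts it to a vector of square one in~$\cL'$. The vectors of square one in $\cL'$ are pairwise orthogonal or equal up to sign, and $\langle t\rangle$ acts freely on them modulo sign. So they span a free $\Lambda$-module with an orthonormal basis. This module maps onto $\cL'_N$, so it has rank~$s$. Being unimodular, it equals~$\cL'$. Denote the basis by $e_1,\dots,e_s$.

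Finally we show that $\cL=\cL'$. If not, choose a nonzero homomorphism $\psi\colon\cL'/\cL\to\Q/\Z$, and choose $N$ so that $t^N$ acts trivially on $\cL'/\cL$. Let $\psi_{ij}\in[0,1)$ represent $\psi(t^je_i)$, and define
\[
 \xi(t^je_i)=1-2\psi_{ij}.
\]
This factors through $\cL'_N$. If $x=\sum x_{ij}t^je_i$ lies in $\cL$, then $\sum x_{ij}\psi_{ij}$ is an integer. So $\xi(x)$ is an integer congruent to $\sum x_{ij}$, and hence to $x\cdot x$, modulo~$2$. But
\[
 \xi^2=\sum_{i=1}^s\sum_{j=0}^{N-1}(1-2\psi_{ij})^2<sN,
\]
because some $\psi_{ij}$ is nonzero. This contradicts Assertion~\ref{assertion:density}.
\end{proof}

\subsection{A curve that must vanish in the Alexander module}\label{subsection:D}

Let $O\cup w$ be a Whitehead link. A lift of $w$ to the $k$-fold cyclic cover of the exterior of $O$, for any $k\ge2$, is an unknot contained in a ball. The zero framing of $w$ lifts to the framing $\pm2$, since adjacent lifts in the infinite cyclic cover link once with a constant sign.

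Let $c$ be an untwisted Whitehead double of $w$. It is unknotted in $S^3$. Its lifts are twisted Whitehead doubles of the unknot with two full twists, which are $5_2$ or $6_1$ according to the sign of the clasp. Choose the clasp that gives $5_2$, and reflect the link $O\cup c$ if necessary, so that each lift of $c$ is the knot~$T$.

Let $D$ be the image of $O$ in the 3-sphere obtained by $(+1)$-surgery on~$c$. Let $Z_D$ be $S^1\times B^3$, with $O$ as dotted circle, together with a $(+1)$-framed 2-handle along~$c$. Then $\partial Z_D=M(D)$ and $\pi_1(Z_D)=\Z$. The genus one Seifert surface of $c$ inside a neighborhood of $w$ lifts to all the cyclic covers. This has three consequences.
\begin{enumerate}[label=(D\arabic*)]
\item $\Delta_D=1$, so $D$ is topologically slice~\cite[Theorem~11.7B]{FQ}.
\item $Z_D$ is an $n$-positon for every $n$.
\item For $k\ge2$, the $k$-fold cover of $Z_D$ contains the trace of $(+1)$-surgery on~$T$.
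\end{enumerate}

\begin{theorem}\label{theorem:vanishing}
Suppose that $X$ contains $-Z_D$ as a codimension zero submanifold, and that the generator $\delta$ of $\pi_1(Z_D)$ is null-homologous in~$X$. Then $\delta=0$ in $A(X)$.
\end{theorem}

\begin{proof}
Suppose not. Choose a maximal ideal $\mathfrak m$ of $\Lambda$ containing the annihilator of~$\delta$. By Krull's intersection theorem, $\delta$ is nonzero in $F=A(X)/\mathfrak m^lA(X)$ for some~$l$. This module is finite of prime power order. The preimage of $-Z_D$ in $X_F$ has infinitely many components. Each is a $k$-fold cover, where $k\ge2$ is the order of $\delta$ in~$F$.

Given $j$, choose a union of consecutive fundamental domains that contains $j$ of these components in its interior. From each of them remove the oppositely oriented trace given by~(D3). The remainder $Q$ has boundary $Y\sqcup-Y\sqcup j\Sigma$, and it is negative semidefinite by Lemma~\ref{lemma:semidefinite}. Owens and Strle~\cite[Theorem~1]{OS} proved that every positive definite integral lattice has a characteristic covector whose square is at most the rank. So Lemma~\ref{lemma:bound} gives $0\le c(Y)-8j$. This fails for large~$j$.
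\end{proof}

\section{Proof of Theorem~\ref{theorem:local-global}}\label{section:proof-A}

If $K$ is $1$-bipolar, then $K\equiv_1O$ and $I(K)=\Lambda$. For the converse statements it suffices to show that $K$ is $1$-negative, since the hypotheses also hold for~$-K$.

Choose knots $K_0=K,K_1,\dots,K_r$, with $K_j\equiv_1K$, whose Alexander polynomials generate $I(K)$. In both cases of the theorem these polynomials have no common factor. Let $V_j$ be a $1$-negative filling of $K_{j-1}$ and $-K_j$. Let $Z^-$ be a $0$-negaton for $K_r$, and let $Z^+$ be a $0$-positon for~$K$. In case (2), take $\pi_1(Z^+)=\Z$. Put
\[
 W=V_1\cup\dots\cup V_r\cup Z^-,\qquad X=(-Z^+)\cup_{M(K)}W.
\]
Then $W$ is a $0$-negaton for $K$, and $X$ is closed with $H_1(X)=\Z$ and $b^+(X)=0$. We will show that $W$ is a $1$-negaton.

Each $M(K_j)$ is $\Q(t)$-acyclic. So there is an orthogonal decomposition
\[
 H_2(X;\Q(t))=E^+\oplus E^0\oplus E^-,
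\]
where the summands come from $-Z^+$, from the $V_j$, and from $Z^-$. The lifts $\tilde S_i$ of the surfaces in the $V_j$ form a basis of $E^0$ with intersection matrix $-I$. By Lemma~\ref{lemma:filling}, $\dim E^0+\dim E^-=b_2(W)$. Let $\pi$ be the projection onto~$E^-$. Let $\cL_W\subset\cL_X$ be the images of $H_2(W;\Lambda)$ and $H_2(X;\Lambda)$ in $H_2(X;\Q(t))$.

\begin{assertion}\label{assertion:projection}
$I(K)\cdot\pi(\cL_X)\subset\cL_W$.
\end{assertion}

\begin{proof}
Let $x\in H_2(X;\Lambda)$, and cut $X$ along $M(K_j)$. The polynomial $\Delta_{K_j}$ annihilates $A(K_j)$. By the Mayer--Vietoris sequence, $\Delta_{K_j}x=x'+x''$, where $x'$ comes from the side containing $-Z^+$ and $x''$ comes from the other side. The other side is contained in~$W$. Thus $\pi(x')=0$, and $x''$ gives an element of $\cL_W\subset E^0\oplus E^-$. The $E^0$-component of $x''$ is a combination of the $\tilde S_i$ whose coefficients are, up to sign, intersection numbers in~$\Lambda$. So this component lies in~$\cL_W$. Hence $\Delta_{K_j}\pi(x)=\pi(x'')$ lies in~$\cL_W$.
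\end{proof}

By Theorem~\ref{theorem:standard}, $\cL_X$ is free on classes $e_1,\dots,e_s$ with intersection matrix $-I$. By the assertion, the denominator of any coordinate of $\pi(e_i)$ divides every $\Delta_{K_j}$. Since $\Lambda$ is a unique factorization domain, it follows that $\pi(e_i)\in\cL_X$. Therefore
\[
 e_i=\pi(e_i)+(e_i-\pi(e_i))
\]
is an orthogonal decomposition of a vector of square $-1$ in a negative definite integral lattice. One of the two terms must vanish. Consequently $E^-$ is spanned by a subset $\mathcal E$ of $\{e_1,\dots,e_s\}$.

We claim that $\mathcal E\subset\cL_W$. In case (1) this is immediate from Assertion~\ref{assertion:projection}. In case (2), lift $e\in\mathcal E$ to $H_2(X;\Lambda)$, and consider its image in
\[
 H_2(X,W;\Lambda)\cong H_2(Z^+,\partial Z^+;\Lambda)\cong H^2(Z^+;\Lambda).
\]
We have $H_1(Z^+;\Lambda)=0$ and $\Ext^2_\Lambda(\Z,\Lambda)=0$. So the last group injects into $\Hom_\Lambda(H_2(Z^+;\Lambda),\Lambda)$. Since $e$ is orthogonal to $E^+$, its image is zero. Thus $e$ comes from $H_2(W;\Lambda)$, as claimed.

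The elements of $\mathcal E$ and the $\tilde S_i$ now give $b_2(W)$ classes in $H_2(W;\Lambda)$ with intersection matrix $-I$. By Lemma~\ref{lemma:tubing}, $W$ is a $1$-negaton.\qed

\begin{remark}\label{remark:gap}
Let $[K]$ be any element of the kernel of $\Phi_R^0$. Then $I(K)$ contains a nonzero integer $N$, and the proof shows that $N\mathcal E\subset\cL_W$. So $K$ has a $0$-negaton, and likewise a $0$-positon, whose equivariant intersection form becomes standard after inverting~$N$. Removing this integer would prove that $\Phi_R^0$ is injective.
\end{remark}

\section{Construction of the knots of Theorem~\ref{theorem:minimal}}\label{section:construction}

\subsection{The patterns}

Write $f=\sum_{j=0}^{2m}(-1)^jt^{k_j}$. Take a Hopf link $u\cup v$. Arrange that $u$ bounds a disk $D_u$ consisting of $2m+1$ small meridian disks of $v$, with alternating signs, joined consecutively by thin bands. Choose small disks that each meet one of these bands in a transverse arc, so that the $j$th band crosses them algebraically $k_j-k_{j-1}$ times. Join them by bands disjoint from $D_u\cup v$ to form one disk, and let $O$ be its boundary.

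Then $O\cup u$ and $O\cup v$ are unlinks. In the infinite cyclic cover of the exterior of $O$, the equivariant linking number of $u$ and $v$ is $f$ or $f^*$, up to a unit. Give $u$ the framing $0$ and $v$ a framing $\varepsilon\in\{0,1\}$. Surgery gives $S^3$. Let $R$ be the image of~$O$. After exchanging $f$ and $f^*$ in the construction if necessary, $A(R)$ is generated by the meridians $m_u$ and $m_v$, with relations
\[
 f\,m_u+\varepsilon\,m_v=0,\qquad f^*m_v=0.
\]

Regard $O$ and $u$ as dotted circles and $v$ as a 2-handle. Erasing $O$ leaves a cancelling pair, so this describes the exterior $Z_u$ of a slice disk for $R$ in~$B^4$. The kernel of $A(R)\to A(Z_u)$ is $\langle m_v\rangle$. If $\varepsilon=0$, there is likewise a slice disk exterior $Z_v$, with kernel $\langle m_u\rangle$. Both maps on Alexander modules are onto.

In a ball that meets the link in one trivial arc of $O$ and one of $u$, let $\alpha$ be the Borromean curve around the two arcs. Define $\beta$ in the same way from $O$ and $v$, in a disjoint ball. Each curve becomes trivial in its ball when either arc is deleted. Hence $\alpha\cup\beta$ is an unlink in the surgered sphere. Up to units, the curves represent $(1-t)m_u$ and $(1-t)m_v$. Since $1-t$ is invertible on $A(R)$, they generate $\langle m_u\rangle$ and $\langle m_v\rangle$.

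A satellite operation along $\alpha$ changes neither $u\cup v$ nor $O\cup v$. One along $\beta$ changes neither $u\cup v$ nor $O\cup u$. So $Z_u$ is still defined for $R(\beta,J)$, and $Z_v$ for $R(\alpha,J)$ when $\varepsilon=0$, for any knot~$J$. The kernels are as before.

\subsection{The case $n=0$}

Take $\varepsilon=1$ and $K=R(\alpha,D)$. Then $A(K)\cong\Lambda/(ff^*)$ is generated by $\alpha$, and $K$ is topologically slice by~(D1). The manifold
\[
 Z^+=Z_u\cup_\alpha Z_D
\]
is a $k$-positon for $K$ for all~$k$. The kernel of $A(K)\to A(Z^+)$ is $fA(K)$.

In the surgery diagram of $K$, blow down~$v$. The result is an unknot $O$ and a $(-1)$-framed knot having linking number zero with it. Dotting $O$ gives a $0$-negaton for~$K$. So $K$ is $0$-bipolar.

\subsection{The case $n\ge1$}

Take $\varepsilon=0$. Let $P$ be the stevedore knot, viewed as a twist knot, and let $\eta$ be the axis encircling its twisted band. The knot $P$ is slice, and $\eta$ generates $A(P)\cong\Lambda/((t-2)(2t-1))$. Let $J_0$ be the connected sum of $l$ left-handed trefoils, with $l$ chosen below. Put $J_{k+1}=P(\eta,J_k)$. Then $J_k$ is $k$-negative. Define
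\[
 K=R(\alpha,J_{n-1})(\beta,D).
\]
It has module $\langle\alpha\rangle\oplus\langle\beta\rangle\cong\Lambda/(f)\oplus\Lambda/(f^*)$.

Since $R(\alpha,J_{n-1})$ is slice, $K$ is topologically slice, and
\[
 Z^+=Z_v\cup_\beta Z_D
\]
is a $k$-positon for $K$ for all~$k$. The map $A(K)\to A(Z^+)$ is onto with kernel $\langle\alpha\rangle$. Since $R(\beta,D)$ is slice, $K$ is $n$-negative.

Let $K^0$ be the knot obtained by replacing $J_0$ with the unknot. Then $M(K)$ is obtained from $M(K^0)$ by replacing one solid torus with the exterior $E(J_0)$. By~\cite{CheegerGromov}, there is a constant $C$ with $|\rhot(M(K^0),\phi)|\le C$ for all~$\phi$. Choose $l>C$. The average $\rho_0$ of the signature function of $J_0$ has absolute value $4l/3$, so $|\rho_0|>C$.

\section{$L^2$-signatures and the proof of Theorem~\ref{theorem:minimal}}\label{section:L2}

Suppose $aK\equiv_{n+1}L$. Replacing $L$ by $-L$ if necessary, we may assume $a>0$. The knot $L$ is $n$-bipolar, because $K$ is. Let $Z_L$ be an $n$-negaton for~$L$. Let $V$ be an $(n+1)$-negative filling of $-L$ and $a$ copies $K_1,\dots,K_a$ of~$K$. Write $\alpha_i$ and $\beta_i$ for the curves belonging to~$K_i$. Put
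\[
 B=A(V)/\operatorname{Im}A(-L),
\]
and let $N\subset B$ be the image of $\bigoplus_iA(K_i)$. The main point is to show that $N\otimes\Q=0$.

\subsection{Obstruction from $\rho$-invariants}

\begin{assertion}\label{assertion:alpha}
If $n\ge1$, then every $\alpha_i$ vanishes in $B\otimes\Q$.
\end{assertion}

\begin{proof}
Suppose not. Attach $Z_L$ to $V$, and attach a copy of $-Z^+$ along each $M(K_i)$ for which $\alpha_i$ does vanish in $B\otimes\Q$. The result $X$ is an $n$-negative filling with nonempty boundary. Since $A(Z^+)=A(K)/\langle\alpha\rangle$, the map $A(V)\to B\otimes\Q$ extends over $A(X)$, and we take the extension to be zero on $A(Z_L)$.

Let $\Pi=\pi_1(X)$. Define $\cP^1=\Pi^{(1)}$, let $\cP^2$ be the kernel of $\cP^1\to A(X)\to B\otimes\Q$, and for $k\ge2$ let $\cP^{k+1}$ be the kernel of $\cP^k\to H_1(\cP^k;\Q)$. These subgroups are normal, $\Pi^{(k)}\subset\cP^k$, and each $\Pi/\cP^k$ is PTFA.

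The surfaces in $V$ and in the copies of $-Z^+$ have fundamental groups mapping into $\cP^{n+1}$. The same holds for the surfaces in $Z_L$. Indeed $\pi_1(Z_L)^{(1)}$ maps into $\cP^2$, so $\pi_1(Z_L)^{(n)}$ maps into $\cP^{n+1}$. (This treatment of $L$ is from~\cite[Section~3.1]{Cha}.) Thus Lemma~\ref{lemma:filling} applies to $\Pi\to\Pi/\cP^k$ for $1\le k\le n+1$.

Fix a boundary component $M(K_i)$ of~$X$. Let $\gamma_j$ be the meridian of $J_{n-j}$ in it, for $1\le j\le n$. We claim that $\gamma_j\in\cP^j\smallsetminus\cP^{j+1}$. For $j=1$ we have $\gamma_1=\alpha_i$, and the claim is our assumption.

Suppose that the claim holds for some $j<n$, and put $G=\Pi/\cP^{j+1}$. The group of $E=E(J_{n-j})$ is normally generated by $\gamma_j$, so it maps into~$\cP^j$. Its image in $G$ lies in the torsion-free abelian group $\cP^j/\cP^{j+1}$, and hence is infinite cyclic, generated by~$\gamma_j$. The curve $\gamma_{j+1}=\eta$ is null-homologous in $E$, so it lies in $\cP^{j+1}$. If it lay in $\cP^{j+2}$, it would vanish in $H_1(\cP^{j+1};\Q)=H_1(X;\Q G)$. Lemma~\ref{lemma:filling}(2) would then give $\Bl(\eta,\eta)=0$ in $\cK/\Q G$.

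However, the preimage of $E$ in the $G$-cover is a disjoint union of infinite cyclic covers of~$E$. So this pairing is the image of the classical Blanchfield pairing of $\eta$ with itself under
\[
 \Q(t)/\Q[t^{\pm1}]\longrightarrow\cK/\Q G,\qquad t\longmapsto\gamma_j.
\]
This map is injective, since $\Q G$ is free over $\Q[\gamma_j^{\pm1}]$ on a set of coset representatives. The classical pairing is nonzero, since $\eta$ generates the nonzero module $A_\Q(J_{n-j})$. This proves the claim.

Now let $\phi\colon\Pi\to\Pi/\cP^{n+1}$. By the claim, $\phi$ has infinite cyclic image on $E(J_0)$. It therefore induces a homomorphism $\phi^0$ on $\pi_1(M(K^0))$. The satellite formula~\cite[Lemma~2.3]{CHL} and~\cite[Proposition~5.1]{COT2} give
\[
 \rhot(M(K_i),\phi)=\rhot(M(K^0),\phi^0)+\rho_0.
\]
Since $|\rho_0|>C$, the invariants of all boundary components of $X$ are nonzero and have the same sign. This contradicts Lemma~\ref{lemma:filling}(1).
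\end{proof}

\subsection{The smooth obstruction and the end of the proof}\label{subsection:end}

Attach $Z_L$ to $V$, and attach $-Z^+$ along every $M(K_i)$. We obtain a closed manifold $X$ with $H_1(X)=\Z$ and $b^+(X)=0$. It contains $a$ copies of $-Z_D$. Their fundamental groups are generated by the curves $\delta_i$, where $\delta_i=\beta_i$ if $n\ge1$ and $\delta_i=\alpha_i$ if $n=0$. By Theorem~\ref{theorem:vanishing}, $\delta_i=0$ in $A(X)$. By the Mayer--Vietoris sequence,
\begin{equation}\label{equation:delta}
 \delta_i\in\sum_{j=1}^a\operatorname{Im}\bigl\{\ker(A(K_j)\to A(Z^+))\longrightarrow B\bigr\}\qquad\text{in }B.
\end{equation}

If $n\ge1$, the kernels are the modules $\langle\alpha_j\rangle$. So Assertion~\ref{assertion:alpha} and~\eqref{equation:delta} show that all $\alpha_i$ and $\beta_i$ vanish in $B\otimes\Q$. Hence $N\otimes\Q=0$.

If $n=0$, then~\eqref{equation:delta} says that $N=fN$. By Nakayama's lemma, some element of $1+f\Lambda$ annihilates~$N$. So does $ff^*$. Since $f=f^*$, the following holds:
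\begin{equation}\label{equation:coprime}
 ff^*\text{ is coprime in }\Q[t^{\pm1}]\text{ to every element of }1+f\Lambda.
\end{equation}
Hence $N\otimes\Q=0$ in this case too.

We have shown that the image of $A_\Q(K)^{\oplus a}$ in $A_\Q(V)$ lies in the image of $A_\Q(-L)$. It remains to see that $A_\Q(K)^{\oplus a}$ injects. Suppose that $x$ maps to zero. For each $x'\in A_\Q(K)^{\oplus a}$ there is $y'\in A_\Q(-L)$ such that $(x',y')$ maps to zero. Since $V$ is $1$-negative, Lemma~\ref{lemma:filling}(2) with $G=\Z$ applies to $(x,0)$ and $(x',y')$. It gives $\Bl(x,x')=0$. The Blanchfield pairing is nonsingular, so $x=0$. Thus $A_\Q(K)^{\oplus a}$ is a subquotient of $A_\Q(-L)\cong A_\Q(L)$. This proves Theorem~\ref{theorem:minimal}.\qed

\begin{example}\label{example:U}
We show that $\cU$ has infinite rank. Choose the mirror image of the stevedore knot $P$ whose clasp is negative. The topologically slice knot $P(\eta,D)$ is unknotted by changing one negative crossing of the clasp. So it has a $0$-negaton with fundamental group~$\Z$. The knot $P$ is unknotted by changing two positive crossings of its twisted band. Gluing $Z_D$ to the resulting positon along $\eta$ gives a $0$-positon for $P(\eta,D)$ with group~$\Z$. Thus $P(\eta,D)$ is cyclically bipolar. So is its $(q,1)$-cable $C_q$ for each $q\ge1$, by gluing these manifolds to $S^1\times B^3$ along the axis of the cabling pattern.

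The knot $C_q$ is the satellite, with axis $\eta$ and companion $D$, of the slice knot $P_{q,1}$. Its module $\Lambda/((t^q-2)(2t^q-1))$ is generated by~$\eta$, and the two factors are irreducible. The kernel associated with a slice disk for $P_{q,1}$ is isotropic. So it is contained in $fA(P_{q,1})$, where $f$ is one of the two factors. Both factors lie in the proper ideal $(3,t^q+1)$, so~\eqref{equation:coprime} holds.

These are the only properties used for $n=0$ in Section~\ref{subsection:end}. Hence no nonzero multiple of $C_q$ is $\equiv_1$ to a knot with Alexander polynomial coprime to $t^q-2$. The polynomials of the $C_q$ are pairwise coprime, so their classes are linearly independent in~$\cU$.
\end{example}

\end{document}
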